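# Algebraic Degeneracy Testing Beyond Exponent $k-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-POL problem, we are given $k$ lists of $n$ numbers and a $k$-variate polynomial of constant degree, and must decide whether it vanishes on their Cartesian product. The algorithm of Cardinal and Sharir has exponent $k-2+\Theta(1/k)$, so it saves less than a factor $n^2$ over exhaustive search, however large $k$ is.

We show that the saving is unbounded. For every fixed degree and all large $k$, the problem can be solved on the real RAM in $O(n^{(1-\varepsilon)k})$ time, where $\varepsilon>0$ depends only on the degree. For affine degeneracy testing of points on curves of fixed degree in $\mathbb R^d$, we obtain exponent $d-\Omega(d^{1/3})$. For polynomials of arbitrary degree and randomly perturbed integer inputs, we obtain exponent below $k-\frac14\log_2k$.

## 1. Introduction

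Fix an integer $k$. An instance of *algebraic degeneracy testing* ($k$-POL) consists of lists $A_1,\dots,A_k$ of $n$ real numbers each, and a polynomial $F(x_1,\dots,x_k)$ of constant degree. The question is whether $F(a)=0$ for some $a\in A_1\times\dots\times A_k$.

Linear polynomials give the $k$-SUM problem, which meet-in-the-middle solves in $\tilde O(n^{\lceil k/2\rceil})$ time. Nonlinear polynomials have appeared much harder. Fixing $k-1$ variables and solving for the last takes $\tilde O(n^{k-1})$ time. Cardinal and Sharir [CS23] lowered the exponent to
$$
k-2+\frac4{k+2}\quad(k\text{ even}),\qquad\qquad k-2+\frac{4k-8}{k^2-5}\quad(k\text{ odd}).\tag{1}
$$
This leaves open whether the exponent can go below $k-2$, and whether a constant fraction of it can be saved, as it can for $k$-SUM. We answer both questions positively for every fixed degree.

**Geometric interpretation.** We are asking whether a hypersurface passes through a point of a nonuniform grid. Enumerating all coordinates but $j$ cuts the hypersurface into $n^{k-j}$ slices. Every slice is tested against the same $j$-dimensional grid, so that grid can be preprocessed at great expense.

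**Motivation.** Deciding whether $d+1$ of $n$ points in $\mathbb R^d$ lie on a hyperplane classically takes $O(n^d)$ time. If the points lie on polynomial curves, this is an instance of $(d+1)$-POL. Cardinal and Sharir thereby obtain exponent $d-1+\Theta(1/d)$ [CS23, Corollary 5]. The polynomial here is a determinant, whose degree grows with $d$, so we treat it separately.

| Problem | Input | Exponent of $n$ | See |
|---|---|---|---|
| $k$-POL, fixed total degree | reals, worst case | $(1-\varepsilon)k$ | Theorem 4.5 |
| $k$-POL, fixed degree in each variable | reals, worst case | $k-\Omega(\log k)$ | Theorem 3.2 |
| Affine degeneracy on curves of fixed degree | reals, worst case | $d-\Omega(d^{1/3})$ | Theorem 3.4 |
| $k$-POL, any degree | perturbed integers | below $k-\frac14\log_2k$ | Corollary 5.4 |
| $k$-POL, any degree | perturbed integers | $k-2+\frac2{k-1}$ | Corollary 5.4 |

*Table 1. Summary of results, up to polylogarithmic factors. The first three rows are for large $k$ or $d$.*

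### 1.1. Our results

**Fixed degree.** For every $\delta$ there is an $\varepsilon>0$ such that, for all large $k$, instances of total degree at most $\delta$ can be solved in $O(n^{(1-\varepsilon)k})$ time. The algorithm counts the tuples on which $F$ is zero, positive and negative. It uses a recent hyperclique algorithm [Fis26] as a black box. Without that algorithm, we obtain exponent $k-\Omega(k^{1/(\delta+1)})$.

**Affine degeneracy.** Suppose we are given $d+1$ point sets in $\mathbb R^d$, and $j$ of them lie on flats of dimension $e$, where $(e+1)j^3+2j\le d$. Then the degenerate tuples can be counted in $\tilde O(n^{d+1-j})$ expected time. The smallest and the largest simplex can be found within the same bound.

**Arbitrary degree.** For integer inputs, we give an algorithm that is always correct and whose exponent does not depend on the degree. Its time bound is an expectation over random perturbations of the input. It is better than (1) for every $k\ge5$.

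Our worst-case bounds improve on (1) only when $k$ is large compared with the degree. A worst-case improvement for arbitrary degree is not proved here, and neither is one for unrestricted affine degeneracy testing.

### 1.2. Related work

Barba *et al.* [BCI+16] introduced the case $k=3$. They gave a slightly subquadratic algorithm and algebraic decision trees of depth $O(n^{12/7+\varepsilon})$. The bounds (1) come from splitting the variables into two halves and solving an algebraic version of Hopcroft's problem.

Alman and Vassilevska Williams [AV26] recently gave truly subquadratic algorithms for 3SUM. Fischer, Polak and Schmidt [FPS26] reduced real 3SUM to integer 3SUM. Faster hyperclique algorithms were found by Fischer [Fis26] and by Alman *et al.* [ALP+26].

### 1.3. Our techniques and sketch of the algorithms

**Fixing a base.** We enumerate $k-j$ of the elements. Their effect on the other $j$ can often be described by a number of parameters that is independent of $k$. For determinants, these parameters come from passing to the quotient by the span of the base. Har-Peled, Indyk and Mahabadi [HIM18] use this projection to find nearest induced flats, building a separate data structure for each base. Here one data structure serves all the bases.

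**Fixed degree.** The polynomial is a sum of terms, each of which depends on at most $\delta$ choices. We reduce this to counting hypercliques by adapting and combining four known devices:

- Frank–Tardos rounding [FT87] replaces the real terms by integers.
- Binary truncation turns inequalities into equations, as in [VW13].
- A modulus without false positives is built one prime at a time, in the manner of [CL15].
- Splitting into digits and summing squares makes the weights small [ALW14, ABDN18].

The point of the analysis is that the total loss is $n^{O(\delta)}$, with an exponent independent of $k$.

**Arbitrary degree.** Near a smooth point modulo $p$, a hypersurface agrees modulo $p^m$ with the graph of a polynomial of degree less than $m$. We tabulate all such graphs. Local approximations of this kind were used for rational points by Elkies [Elk00] and Heath-Brown [HB02], and for range searching among random points by Afshani and Cheng [AC22].

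## 2. Preliminaries

### 2.1. Notation and tools

We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. Multiplicative constants may depend on $k$, the dimension and the degree. In an exponent written $O(h)$, the hidden constant is absolute. The notation $\tilde O$ hides polylogarithmic factors.

We work on the real RAM without a floor function. As is customary in semialgebraic range searching, Section 3 also assumes that roots of constant-degree polynomials can be computed and compared in constant time.

We use three known results.

**Theorem 2.1** (point enclosure [AAEZ21]). *Let $m$ semialgebraic sets of constant complexity in $\mathbb R^D$ be given, with weights in a semigroup. For every fixed $\eta>0$, they can be preprocessed in $O(m^{D+\eta})$ expected time so that the total weight of the sets containing a query point is found in $O(\log m)$ time.*

**Theorem 2.2** (simultaneous approximation [LLL82]). *Given rationals $\alpha_1,\dots,\alpha_N$ and $0<\eta<1$, one can find in polynomial time integers $q,v_1,\dots,v_N$ with $1\le q\le2^{N^2}\eta^{-N}$ and $|q\alpha_i-v_i|\le\eta$ for all $i$.*

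For $x\in[n]^k$ and $S\subseteq[k]$, let $x_S$ be the restriction of $x$ to $S$.

**Theorem 2.3** (hypercliques [Fis26, Theorem 2.1]). *For every $h\ge2$ there is an $\varepsilon_h>0$ with the following property. For every fixed $k>h$, given integer arrays $B_S$ with polynomially bounded entries, the sum*
$$
\sum_{x\in[n]^k}\ \prod_{S\subseteq[k],\,|S|=h}B_S(x_S)
$$
*can be computed in $O(n^{(1-\varepsilon_h)k})$ time.*

### 2.2. Problems

An *$h$-local sum* is a function on $[n]^k$ of the form
$$
W(x)=\sum_{S\subseteq[k],\,|S|=h}w_S(x_S).
$$
It has $M=\binom kh$ terms and is specified by $N=Mn^h$ numbers, called its *weights*. We consider the following problems.

I. **$k$-POL.** Decide whether $F$ has a zero in $A_1\times\dots\times A_k$.

II. **Sign counting.** Given an $h$-local sum, count the tuples on which it is zero, positive and negative.

III. **Affine degeneracy.** Given sets $P_1,\dots,P_{d+1}$ of at most $n$ points in $\mathbb R^d$, count the affinely dependent tuples in their product.

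## 3. Sharing one data structure among all bases

### 3.1. Searching among the completions of a base

**Input & task.** Write a tuple as $(y,x)$. The *base* $y$ comes from the first $k-j$ lists, and the *completion* $x$ comes from the last $j$. List elements may be points of constant dimension. Suppose that
$$
F(y,x)=G(\rho(y),x).\tag{2}
$$
Here $\rho(y)\in\mathbb R^D$, and $G(\cdot,x)$ is a $D$-variate polynomial of constant degree. Both are computable in constant time. We wish to count the zeros of $F$, or to minimize or maximize $|F|$.

**Preprocessing.** For counting, apply Theorem 2.1 to the $n^j$ sets $\{z:G(z,x)=0\}$, each with weight one.

For minimization, order the completions randomly. Apply Theorem 2.1 in $\mathbb R^{D+1}$ to the sets $\{(z,\tau):G(z,x)^2<\tau\}$. The weight of a set is the position of $x$ in the order, and weights are combined by taking the minimum. For maximization, reverse the inequality.

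**Answering a query.** To count the zeros with base $y$, query $\rho(y)$. To optimize, start with the first completion $x$. Query $(\rho(y),F(y,x)^2)$, and replace $x$ by the completion returned. Repeat until no set contains the query.

**Lemma 3.1.** *Assume (2). If $jD+j<k$, the zeros of $F$ can be counted in $O(n^{k-j}\log n)$ expected time. If $jD+2j<k$, the extrema of $|F|$ can be found in $O(n^{k-j}\log^2n)$ expected time.*

*Proof.* Take $\eta=1/j$ in Theorem 2.1. The preprocessing exponents are $jD+1$ and $j(D+1)+1$. Each is at most $k-j$ under the corresponding hypothesis.

Counting uses one query per base. The optimization procedure visits exactly the completions that are strictly better than all their predecessors. The completion in position $i$ has this property with probability at most $1/i$. Hence it uses $O(\log n)$ expected queries per base. ∎

**Theorem 3.2.** *Suppose that either*

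1. *$F$ has degree at most $e$ in each variable, and $j(e+1)^j+j<k$; or*
2. *$F$ has total degree at most $\delta$, and $j\binom{j+\delta}{\delta}+j<k$.*

*Then $k$-POL can be solved in $O(n^{k-j}\log n)$ expected time. For fixed $e$ one can take $j=\Omega(\log k)$, and for fixed $\delta$ one can take $j=\Omega(k^{1/(\delta+1)})$.*

*Proof.* Let $\rho(y)$ be the coefficient vector of the $j$-variate polynomial $F(y,\cdot)$. It has length $(e+1)^j$ or $\binom{j+\delta}{\delta}$, respectively. Apply Lemma 3.1. ∎

### 3.2. Projecting from the base

For determinants, a much shorter description of the base suffices. Let $k=d+1$, and identify $a\in\mathbb R^d$ with $(a,1)\in\mathbb R^k$. The determinant of $k$ such vectors is, up to sign, $d!$ times the volume of their simplex.

**Lemma 3.3.** *If each of the last $j$ point sets lies in a flat of dimension at most $e$, then the determinant has a representation (2) with $D=(e+1)j^2$.*

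*Proof.* For the $i$th of these sets, choose a $k\times(e+1)$ matrix $C_i$ whose column space contains the set. Write each of its points as $C_it$. This takes linear time.

For every base $y$, there is a linear map $\pi_y:\mathbb R^k\to\mathbb R^j$ with
$$
\det(y,u_1,\dots,u_j)=\det(\pi_yu_1,\dots,\pi_yu_j)\qquad\text{for all }u_1,\dots,u_j.
$$
If $y$ is linearly dependent, take $\pi_y=0$. Otherwise extend $y$ to a basis of determinant one, and let $\pi_y$ give the last $j$ coordinates in this basis. Gaussian elimination computes $\pi_y$ in constant time.

Set $\rho(y)=(\pi_yC_1,\dots,\pi_yC_j)$. This consists of $j$ matrices of size $j\times(e+1)$. For the completion $x=(C_1t_1,\dots,C_jt_j)$, set
$$
G\big((Z_1,\dots,Z_j),x\big)=\det(Z_1t_1,\dots,Z_jt_j).\qquad∎
$$

### 3.3. The result

Lemmas 3.1 and 3.3 give the following.

**Theorem 3.4.** *Let $P_1,\dots,P_{d+1}\subset\mathbb R^d$ have at most $n$ points each. Suppose that $j$ of these sets each lie in a flat of dimension at most $e$, where $(e+1)j^3+2j\le d$. Then in $\tilde O(n^{d+1-j})$ expected time one can count the affinely dependent tuples, and find the smallest and the largest simplex with one vertex in each set.*

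A curve parametrized by polynomials of degree at most $e$ lies in a flat of dimension at most $e$. For points on such curves, we may therefore take $j=\lfloor(d/(e+3))^{1/3}\rfloor$.

The theorem also tests general position of a single $n$-point set lying on a constant number of given curves of this kind. Partition the points among the curves, and sum the counts over all $(d+1)$-tuples of parts. Then subtract the $n^{d+1}-n(n-1)\cdots(n-d)$ tuples that repeat a point.

## 4. Saving a constant fraction of the exponent

In this section we solve sign counting. Fix $h\ge1$ and $k>2h$, and write
$$
T=n^{(1-\varepsilon_{2h})k}.
$$
All the reductions below are deterministic.

### 4.1. Rounding the weights

**Lemma 4.1.** *Given an $h$-local sum $W$ with real weights, one can compute in $n^{O(h)}$ time an $h$-local sum with integer weights of $O(n^{3h})$ bits that has the same sign as $W$ at every tuple.*

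*Proof.* We follow Frank and Tardos [FT87], checking that no floor function is needed. Let $w\in\mathbb R^N$ be the weight vector, assumed nonzero, and let $\mu=\|w\|_\infty$. Put $Q=2^{N^2}(4M)^N$.

For each $i$, use $O(N^2)$ steps of binary search to find a dyadic rational $\alpha_i\in[-1,1]$ with
$$
|w_i/\mu-\alpha_i|\le\frac1{4MQ}.
$$
Apply Theorem 2.2 with $\eta=1/(4M)$. This gives an integer $1\le q\le Q$ and an integer vector $v$ with $\|v\|_\infty\le Q+1$. The vector $w'=qw-\mu v$ satisfies
$$
\|w'\|_\infty\le\frac{\mu}{2M}.
$$

Let $V$ and $W'$ be the local sums with weights $v$ and $w'$. Then
$$
qW(x)=\mu V(x)+W'(x),\qquad|W'(x)|\le\mu/2.
$$
Since $V(x)$ is an integer, $W(x)$ has the sign of $V(x)$ when $V(x)\ne0$. Otherwise it has the sign of $W'(x)$.

If $w_i\in\{0,\pm\mu\}$, then $w_i'$ is an integer multiple of $\mu$ of absolute value less than $\mu$, so $w_i'=0$. The support of the weight vector therefore shrinks.

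Repeat the step until the vector is zero. We obtain integer local sums $V_1,\dots,V_R$, with $R\le N$. The sign of $W(x)$ is that of the first nonzero $V_t(x)$, and is zero if there is none. With $\beta=M(Q+1)+1$, we have $|V_t(x)|\le\beta-1$. Hence $\sum_t\beta^{R-t}V_t$ has the required signs. Its weights have $O(N^3)$ bits, and the running time is polynomial in $N$. ∎

### 4.2. Counting solutions of a congruence

**Input & task.** We are given an integer $P\le n^r$, where the constant $r$ may depend on $k$. We are also given an $h$-local sum $W$ with weights in $\{0,\dots,P-1\}$. We wish to count the tuples with $P\mid W(x)$.

**Lemma 4.2.** *This count can be computed in $O(n^2T+n^{O(h)})$ time.*

*Proof.* Write every weight in base $n$. Let $D_l$ be the local sum of the $l$th digits, so that
$$
W(x)=\sum_{l=0}^{r-1}n^lD_l(x),\qquad0\le D_l(x)<Mn.
$$
Call an integer vector $t\in[0,Mn)^r$ *admissible* if $\sum_ln^lt_l\in\{0,P,\dots,(M-1)P\}$. Once this sum and $t_0,\dots,t_{l-1}$ are fixed, $t_l$ is determined modulo $n$. So there are at most $M^{r+1}=O(1)$ admissible vectors, and they can be listed directly.

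We have $P\mid W(x)$ exactly when $(D_l(x))_l$ is admissible. It thus suffices, for each admissible $t$, to count the zeros of
$$
E(x)=\sum_l\big(D_l(x)-t_l\big)^2.
$$
After expanding the squares, every term depends on at most $2h$ coordinates. Hence $E$ is a $2h$-local sum $\sum_Ue_U(x_U)$ with integer weights. Its values lie in $[0,R]$, where $R=rM^2n^2$. The desired count is the constant coefficient of the polynomial
$$
g(z)=\sum_xz^{E(x)},\qquad\deg g\le R.
$$

Let $\ell>R+1$ be a prime of size $O(R)$. For nonzero $z\in\mathbb F_\ell$,
$$
g(z)=\sum_x\prod_Uz^{e_U(x_U)}.
$$
Represent each factor by an integer in $[0,\ell)$. Theorem 2.3 then evaluates this sum in $O(T)$ time. Evaluating at $z=1,\dots,R+1$ and interpolating gives $g(0)$ modulo $\ell$.

Do this for the first $k$ primes above $R+1$. They are $O(R)$ by Bertrand's postulate, and their product exceeds $n^k$. The Chinese remainder theorem recovers $g(0)$. Building the arrays and interpolating take $n^{O(h)}$ time in total. ∎

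### 4.3. Counting zeros and signs

Now let $W$ have integer weights of absolute value less than $2^B$, where $B=O(n^{3h})$.

**Lemma 4.3.** *The zeros of $W$ can be counted in $n^{O(h)}T$ time.*

*Proof.* A nonzero value of $W$ has at most $B'=B+\lceil\log_2M\rceil$ prime divisors. Let $\mathcal P$ be the set of the first $2nB'$ primes. Call $x$ a *false positive* for $P$ if $P\mid W(x)$ but $W(x)\ne0$.

Start with $P=1$. In one round, use Lemma 4.2 to count, for every $p\in\mathcal P$, the tuples with $\operatorname{lcm}(P,p)\mid W(x)$. Replace $P$ by the modulus with the smallest count.

The true zeros contribute equally to all the counts, so this choice minimizes the number of false positives. A given false positive survives for at most a $1/(2n)$ fraction of the primes. Their number therefore drops by a factor of at least $2n$ in each round. After $k$ rounds none remain, and the current count is the answer.

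Every modulus used is at most $n^{O(hk)}$, as Lemma 4.2 allows. There are $O(nB)$ calls to it, and reducing the weights takes $n^{O(h)}$ time per call. ∎

**Lemma 4.4.** *The tuples with $W(x)>0$ can be counted in $n^{O(h)}T$ time.*

*Proof.* Let $W_l$ be obtained by replacing every weight $w$ by $\lfloor w/2^l\rfloor$. Then
$$
W_0=W,\qquad W_B\le0,\qquad 2W_{l+1}\le W_l\le2W_{l+1}+M.
$$
For fixed $x$, the indices $l$ with $W_l(x)>0$ form an initial segment. Hence $W(x)>0$ exactly when some $l<B$ has $W_l(x)>0\ge W_{l+1}(x)$, and this $l$ is unique. For it, the displayed inequalities give
$$
W_l(x)=a\in[1,M],\qquad W_{l+1}(x)=b\in[-M,0].
$$
There are $O(B)$ triples $(l,a,b)$, and they describe disjoint sets of tuples. For each triple, the two equations are equivalent to
$$
(W_l(x)-a)+M2^{B+2}\,(W_{l+1}(x)-b)=0,
$$
because $|W_l(x)-a|<M2^{B+2}$. The left side is an $h$-local sum with $O(B)$-bit weights. Count its zeros by Lemma 4.3. ∎

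### 4.4. The result

**Theorem 4.5.** *For every $\delta\ge1$ there are $\varepsilon>0$ and $k_0$ with the following property. For every fixed $k\ge k_0$, $k$-POL with total degree at most $\delta$ can be solved on the real RAM in $O(n^{(1-\varepsilon)k})$ time. Within this time one can count the tuples on which $F$ is zero, positive and negative.*

*Proof.* Take $h=\delta$, and assign each monomial to an $h$-subset of $[k]$ containing its variables. This expresses $F$ on the grid as an $h$-local sum, whose weights are computed in $O(n^h)$ time.

Apply Lemmas 4.1, 4.3 and 4.4. The running time is $O(n^{(1-\varepsilon_{2\delta})k+C\delta})$ for an absolute constant $C$. Take $\varepsilon=\varepsilon_{2\delta}/2$ and $k_0>\max\{2\delta,\,C\delta/\varepsilon\}$. ∎

The proof uses only that each monomial involves at most $\delta$ list elements. It therefore applies equally to lists of points in any fixed dimension, and to polynomials of higher degree with this property.

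## 5. Handling arbitrary degree on perturbed inputs

**Input & task.** The polynomial $F\ne0$ now has arbitrary constant degree. Its coefficients and the list elements are integers of absolute value $n^{O(1)}$. Fix integers $j,m\ge2$ with
$$
k\ge j+\binom{j+m-2}{j-1},\qquad\text{and put}\qquad\gamma=\frac{jm}{j+m-1}.\tag{3}
$$
A *perturbed instance* is obtained from an arbitrary instance by adding to every list element an independent uniform integer from $[0,U)$, where $U$ is an integer with $n^\gamma\le U\le n^{O(1)}$.

### 5.1. Listing smooth zeros modulo a prime power

Let $H$ be an integer polynomial of constant degree, and let $p=\Theta(n^{\gamma/m})$ be a prime with $p^m\ge n^\gamma$. A tuple $a$ of the grid is a *candidate* for $(H,i,p)$ if
$$
p^m\mid H(a)\qquad\text{and}\qquad p\nmid\partial_iH(a).
$$
Reorder the variables so that $i=k$. Write $a=(y,x,u)$, where $y$ has $k-j$ coordinates and $x$ has $j-1$.

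Let $I$ be the ideal $(p,\xi_1,\dots,\xi_{j-1})$ of $\mathbb Z[\xi_1,\dots,\xi_{j-1}]$. A *jet* is an element of $\mathbb Z[\xi]/I^m$. It has a unique expression
$$
\phi=\sum_{|\alpha|<m}c_\alpha\xi^\alpha,\qquad0\le c_\alpha<p^{m-|\alpha|}.
$$
Its value at a point of $p\mathbb Z^{j-1}$ is well defined modulo $p^m$.

**Preprocessing.** For each completion $(x,u)$, let $r=x\bmod p$. Enumerate all jets $\phi$ with $\phi(x-r)\equiv u\pmod{p^m}$. Store $(x,u)$ in a search tree under each key $(r,\phi)$.

**Answering a query.** Given a base $y$, do the following for every $r\in\{0,\dots,p-1\}^{j-1}$.

(A) Find the simple roots $s$ of $H(y,r,\cdot)$ in $\mathbb F_p$.

(B) For each of them, compute by Hensel lifting the jet $\phi\equiv s\pmod I$ with $H(y,r+\xi,\phi)\equiv0\pmod{I^m}$.

(C) Report $(y,x,u)$ for every completion $(x,u)$ stored under $(r,\phi)$.

**Lemma 5.1.** *Over all bases, the algorithm reports exactly the candidates. If there are $K$ of them, it takes $\tilde O(n^{k-\gamma}+K)$ expected time.*

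*Proof.* The jet in (B) exists because $s$ is a simple root. Explicitly, let $\lambda$ be an inverse of $\partial_kH(y,r,s)$ modulo $p$, and start with $\phi=s$. Each substitution $\phi\leftarrow\phi-\lambda H(y,r+\xi,\phi)$ moves the residual $H(y,r+\xi,\phi)$ into the next power of $I$.

Let $x\equiv r\pmod p$. Substituting $\xi=x-r$ shows that $\phi(x-r)$ is a root of $H(y,x,\cdot)$ modulo $p^m$ that is congruent to $s$. By Hensel's lemma, it is the only such root. Thus (C) reports precisely the candidates with base $y$ and residues $(r,s)$.

During preprocessing, the nonconstant coefficients of $\phi$ are free, and they determine the constant coefficient. Since
$$
\sum_{|\alpha|<m}(m-|\alpha|)=\binom{j+m-1}{j},
$$
the table has $n^jp^{\binom{j+m-1}j-m}$ entries. The corresponding exponent of $n$ is
$$
j+\frac\gamma m\binom{j+m-1}j-\gamma=j+\binom{j+m-2}{j-1}-\gamma\le k-\gamma,
$$
by (3). The number of pairs $(y,r)$ is $n^{k-j}p^{j-1}=O(n^{k-\gamma})$. Each requires polylogarithmic expected time for root finding, lifting and searching. ∎

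### 5.2. Reaching singular zeros

Let $\mathcal P$ consist of the first $c$ primes above $n^{\gamma/m}$, where $c$ is a sufficiently large constant. These primes are $\Theta(n^{\gamma/m})$.

**Lemma 5.2.** *Every zero $a$ of $F$ on the grid is a candidate for some $(H,i,p)$, where $H$ is a partial derivative of $F$, possibly of order zero, and $p\in\mathcal P$.*

*Proof.* Since $F\ne0$, some partial derivative of $F$ is nonzero at $a$. Choose one of minimum order. This order is positive, so the derivative has the form $\partial_iH$ with $H(a)=0$.

The nonzero integer $\partial_iH(a)$ is polynomially bounded. For a large enough constant $c$, its absolute value is smaller than the product of the primes in $\mathcal P$. One of them therefore does not divide it. ∎

### 5.3. The result

**Theorem 5.3.** *Assume (3). There is an algorithm for $k$-POL of arbitrary constant degree that is correct on all polynomially bounded integer instances, and takes $\tilde O(n^{k-\gamma})$ expected time on perturbed instances.*

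*Proof.* List the candidates for each of the constantly many triples in Lemma 5.2, and evaluate $F$ on them. This finds every zero.

To bound the number of candidates, fix a triple $(H,i,p)$ and a tuple of list positions. Condition on all coordinates except the $i$th. The resulting univariate polynomial has at most $\deg F$ simple roots modulo $p$, and each has one lift modulo $p^m$. The $i$th coordinate falls in a given class modulo $p^m$ with probability at most
$$
\frac1U+\frac1{p^m}\le2n^{-\gamma}.
$$
The expected number of candidates is therefore $O(n^{k-\gamma})$. Apply Lemma 5.1. ∎

**Corollary 5.4.** *For $k\ge4$ and any constant degree, Theorem 5.3 holds with $\gamma=2-\frac2{k-1}$. It also holds with some $\gamma>\frac14\log_2k$.*

*Proof.* For the first bound, take $j=2$ and $m=k-2$.

For the second, take $j=m=\lfloor\log_4k\rfloor+1$. Then $j+\binom{2j-2}{j-1}\le4^{j-1}\le k$, so (3) holds. Moreover $\gamma>j/2>\frac14\log_2k$. ∎

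For $k=5,6,7$, the first bound gives exponents $3.5$, $4.4$ and $5.33\ldots$, compared with $3.6$, $4.5$ and $5.45\ldots$ in (1).
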